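\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,stmaryrd,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\pl}{\mathsf{pl}}
\newcommand{\br}{\mathsf{br}}
\newcommand{\bal}{\mathsf{bal}}
\newcommand{\sym}{\mathsf{sym}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\s}[1]{_{(#1)}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tri}{\triangleright}
\newcommand{\ep}{\varepsilon}

\title{A practical type theory for braided monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

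\begin{document}

\begin{abstract}
We extend Shulman's type theory for symmetric monoidal categories to braided and balanced monoidal categories, by decorating its terms with elements of a free group. For every signature, the term model is the free category of the appropriate kind, and the symmetric case recovers Shulman's theorem. When every generator has at least one input and one output, the theory needs no equality rules: two morphisms are equal exactly when their terms are identical. In this case we also characterize the terms that denote morphisms, and we can treat planar monoidal categories as well. For such signatures it follows that the braided word problem, which is unknot-hard in general, is solvable in polynomial time, and that Drinfeld doubles of finite groups distinguish all morphisms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

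\subsection{Type theories for braided categories}

Shulman's type theory \cite{Shu} allows one to calculate in a symmetric monoidal category as though its objects had elements. A morphism $f:A\to B\otimes C$ is written, in a generalized Sweedler notation, as a tuple of terms
\[ x:A\vdash (f\s1(x),f\s2(x)):(B,C), \]
and composition is substitution. The main theorem of \cite{Shu} says that the derivable judgments form the free prop on the given signature. The only equality rule renames the labels of generators without inputs and reorders the generators without outputs. In particular, naturality of the symmetry and the interchange law never appear as steps in a calculation.

The introduction of \cite{Shu} asks how far this extends to other monoidal categories, including braided and planar ones. The difficulty is that a braiding and an inverse braiding would both be written $x,y\vdash(y,x)$. One can write braids explicitly into the terms, but then the braid relations and naturality must be imposed as equations, and much of the convenience is lost.

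We give a type theory that avoids this. Call a signature \emph{positive} if every generator has nonempty domain and nonempty codomain. Our results are the following.
\begin{itemize}
\item For every signature, the term model is the free braided, balanced, or symmetric strict monoidal category, according to the rules chosen (Theorem~\ref{thm:general}). The equality rules concern only generators with empty domain or codomain. The symmetric case is Shulman's theorem.
\item For a positive signature there are no equality rules, and the planar case is included. A tuple of terms denotes a morphism of the free balanced category if and only if it is linear and satisfies one equation in a free group, and that morphism is then unique. Explicit further conditions single out the braided and the planar morphisms (Theorem~\ref{thm:positive}).
\item For a positive signature, equality in the free braided or balanced category is decidable in polynomial time (Corollary~\ref{cor:ptime}). Unequal morphisms are separated by modules over the Drinfeld double of a finite group (Corollary~\ref{cor:finite}).
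\end{itemize}

\subsection{Decorated Sweedler notation}

We give each term $M$ a \emph{degree} $|M|$ in a free group, and let that group act on terms. Writing $M\tri N$ for $|M|\cdot N$, the braiding is
\[ x:A,\ y:B\vdash (x\tri y,\ x):(B,A). \]
The degree of a variable is the variable itself, regarded as a generator of the group. The two sides of the Yang--Baxter equation are
\[ (x\tri(y\tri z),\ x\tri y,\ x)\qquad\text{and}\qquad((x\tri y)\tri(x\tri z),\ x\tri y,\ x), \]
and after free reduction both are the tuple $(xy\cdot z,\ x\cdot y,\ x)$. Naturality of the braiding also holds on the nose. For $f:(A,B)\to(C,D)$, the two sides of each of
\[ z\tri f\s j(x,y)=f\s j(z\tri x,z\tri y),\qquad
   f\s1(x,y)\tri(f\s2(x,y)\tri z)=x\tri(y\tri z) \]
are the same term.

Not every tuple makes sense. The naive swap $x,y\vdash(y,x)$ must be excluded, and the reason is that $yx\ne xy$ in the free group. The general requirement is that the product of the degrees of the outputs equal the product of the input variables. The tuple $(x\tri y,x)$ passes this test, since $xyx^{-1}x=xy$.

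\subsection{Some comparative remarks}

For a signature with no generating morphisms, Theorem~\ref{thm:positive} reduces to Artin's description of braids as automorphisms of a free group \cite{Art,KT}, or to its framed version in terms of free racks \cite{FR}. We use Artin's faithfulness theorem, and Lemma~\ref{lem:artin} is his cancellation argument. Our terms form a free model in the crossed $G$-sets of Freyd and Yetter \cite{FY}. Informally, the group is the fundamental group of the complement of a string diagram. Lebed's qualgebras \cite{Leb} use related identities to obtain invariants of knotted trivalent graphs, and Dehornoy \cite{Deh} represents parenthesized braids faithfully on a free group. What we add is completeness, and a description of the image, for arbitrary generators with several inputs and several outputs.

The closest syntaxes we know of are Pareigis's calculus of generalized elements \cite{Par} and Hasegawa's braided $\lambda$-calculus \cite{Has}. Both carry explicit braids in their expressions, together with rules for manipulating them. Hasegawa's calculus has abstraction, which ours lacks, and he uses crossed $G$-sets to construct models of it.

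Delpeuch and Vicary solved the word problem for free planar monoidal categories \cite{DV1}, and showed that the braided word problem is at least as hard as recognizing the unknot \cite{DV2}. Their reduction uses generators with empty domain and generators with empty codomain. Corollary~\ref{cor:ptime} shows that the problem is tractable once such generators are excluded. When they are present we prove initiality, but we do \emph{not} decide equality; as far as we know, that problem remains open. We treat the planar case only for positive signatures.

\section{Probs and crossed sets}\label{sec:probs}

A \textbf{signature} $\cG$ consists of a set of types and a set of generators $f:\vec A\to\vec B$ between finite lists of types. We consider four \textbf{flavors} $\kk\in\{\pl,\br,\bal,\sym\}$ of strict monoidal category: planar (no further structure), braided, balanced, and symmetric. Recall from \cite{JS} that a balanced category is a braided one with a natural automorphism $\theta$, the twist, satisfying $\theta_I=1$ and $\theta_{X\otimes Y}=\sigma_{Y,X}\sigma_{X,Y}(\theta_X\otimes\theta_Y)$. We write $\F^\kk\cG$ for the free category of flavor $\kk$ on $\cG$. Its objects are lists of types. Thus $\F^\sym\cG$ is the free prop, and $\F^\br\cG$ is the free \emph{prob}.

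Every morphism of $\F^\kk\cG$ is a composite of \textbf{steps} $1\otimes e\otimes1$. Here $e$ is a generator, or a crossing $\sigma_{A,B}^{\pm1}$ of two types (if $\kk\neq\pl$), or a twist $\theta_A^{\pm1}$ of one type (if $\kk=\bal$). A composite of steps containing no generator is a \textbf{$\kk$-braid}. By \cite{JS}, a $\kk$-braid on $n$ strands is determined by its domain and by its class in, respectively, the trivial group, the braid group $B_n$, the framed braid group $\mathbb Z^n\rtimes B_n$, or the symmetric group. We may also put a list of types on one strand of a $\kk$-braid. The result is a \textbf{cable}, and it is natural in that list.

\begin{defn}
Let $K$ be a group. A \textbf{crossed $K$-set} is a left $K$-set $X$ with a degree function $|{-}|:X\to K$ satisfying $|k\cdot x|=k|x|k^{-1}$. Maps of crossed $K$-sets preserve the action and the degree. We write $x\tri y=|x|\cdot y$.
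\end{defn}

Crossed $K$-sets form a balanced monoidal category \cite{FY}. The tensor product is the product of $K$-sets with $|(x,y)|=|x||y|$, and
\[ \sigma(x,y)=(x\tri y,x),\qquad \sigma^{-1}(x,y)=(y,|y|^{-1}\cdot x),\qquad \theta(x)=x\tri x. \]
For a tuple we accordingly write $|\vec y|=|y_1|\cdots|y_n|$.

A \textbf{crossed model} $(K,X)$ of $\cG$ is an interpretation of the types and generators of $\cG$ in crossed $K$-sets. In the symmetric flavor we require $K$ to be trivial. A \textbf{homomorphism} of crossed models consists of a group homomorphism and a function for each type, together preserving actions, degrees, and generators. Each $D:\Gamma\to\Delta$ in $\F^\kk\cG$ induces a map $D_X:X_\Gamma\to X_\Delta$, and these maps commute with homomorphisms.

We need one classical fact.

\begin{thm}[Artin \cite{Art}; see \cite{KT}]\label{thm:artin}
Let $B_n$ act on $n$-tuples of elements of a group, the $i$th generator replacing $(c_i,c_{i+1})$ by $(c_ic_{i+1}c_i^{-1},c_i)$. A tuple that freely generates a free subgroup has trivial stabilizer.
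\end{thm}

\section{The type theory for free probs}\label{sec:theory}

Until Section~\ref{sec:scalars}, the signature $\cG$ is positive. Fix a context $\Gamma=(x_1:A_1,\dots,x_m:A_m)$.

\begin{defn}\label{def:terms}
We define wires, letters, terms, and nodes simultaneously, in stages.
\begin{enumerate}
\item The \textbf{wires} of stage $0$ are the variables. All of them are \textbf{letters}.
\item A \textbf{term} of stage $\le s$ is a pair $g\cdot w$. Its \textbf{head} $w$ is a wire of stage $\le s$, and its \textbf{decoration} $g$ is a reduced word in the free group on the letters of stage $\le s$. Its type is that of $w$. We abbreviate $1\cdot w$ to $w$.
\item A \textbf{node} is an expression $v=f(N_1,\dots,N_p)$, where $f:(C_1,\dots,C_p)\to(B_1,\dots,B_q)$ is a generator, the \textbf{arguments} $N_i:C_i$ are terms, and $N_1$ has decoration $1$. Its stage is $s+1$, for the least $s$ such that all $N_i$ have stage $\le s$.
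\item Such a node has \textbf{outputs} $v\s1:B_1,\dots,v\s q:B_q$, which are wires of the same stage as $v$. All but the last are letters.
\end{enumerate}
Let $G_\Gamma$ be the free group on all the letters. A letter is its own \textbf{degree}, and the remaining degrees are
\[ |v\s q|=(v\s1\cdots v\s{q-1})^{-1}\,|N_1|\cdots|N_p|,\qquad |g\cdot w|=g|w|g^{-1}. \]
In the symmetric flavor we instead declare that there are no letters, so that all decorations and degrees are trivial.
\end{defn}

The group $G_\Gamma$ acts freely on terms by multiplying decorations. To apply a generator to arbitrary terms $\vec N$, let $g$ be the decoration of $N_1$ and put
\begin{equation}\label{eq:apply}
 f\s j(\vec N)=g\cdot\bigl(f(g^{-1}\cdot\vec N)\bigr)\s j .
\end{equation}
The tuple $\vec f(\vec N)$ of all these terms is equivariant in $\vec N$ and has degree $|\vec N|$. So the terms form a crossed model $(G_\Gamma,T_\Gamma)$.

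\begin{lem}\label{lem:free}
Given a crossed model $(K,X)$ and $\vec y\in X_\Gamma$, there is a unique homomorphism $\varphi:(G_\Gamma,T_\Gamma)\to(K,X)$ taking $\vec x$ to $\vec y$.
\end{lem}
\begin{proof}
We recurse on stages. The $j$th output of a node $f(\vec N)$ must go to $f\s j(\varphi\vec N)$. A letter $w$, as a group element, must go to $|\varphi(w)|$. A term $g\cdot w$ must go to $\varphi(g)\cdot\varphi(w)$. These clauses preserve the action, and the degrees of letters. They preserve the degree of a last output because $f$ preserves degrees in $X$. They preserve \eqref{eq:apply} because $f$ is equivariant in $X$.
\end{proof}

When $X$ is itself a model of terms, we call this homomorphism \textbf{substitution}. For $D:\Gamma\to\Delta$ in $\F^\kk\cG$, define the tuple $\sem D=D_{T_\Gamma}(\vec x)$. Since interpretation commutes with homomorphisms,
\begin{equation}\label{eq:functor}
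 \sem{E\circ D}=\sem E\bigl[\sem D/\Delta\bigr],\qquad \sem{D\otimes E}=(\sem D,\sem E).
\end{equation}
Following $D$ one step at a time, we see that the tuples $\sem D$ are exactly those derivable by the rules of Figure~\ref{fig:rules}.

\begin{figure}[ht]
\[
\frac{}{\vec x:\vec A\vdash\vec x:\vec A}
\qquad\qquad
\frac{\Gamma\vdash(\vec P,\vec N,\vec Q):(\Delta,\vec A,\Phi)\qquad f:\vec A\to\vec B}
     {\Gamma\vdash(\vec P,\vec f(\vec N),\vec Q):(\Delta,\vec B,\Phi)}
\]
\[
\frac{\Gamma\vdash(\vec P,M,N,\vec Q):(\Delta,A,B,\Phi)}
     {\Gamma\vdash(\vec P,M\tri N,M,\vec Q):(\Delta,B,A,\Phi)}
\qquad
\frac{\Gamma\vdash(\vec P,M,\vec Q):(\Delta,A,\Phi)}
     {\Gamma\vdash(\vec P,M\tri M,\vec Q):(\Delta,A,\Phi)}
\]
\caption{Rules of the typing judgment. The last two may be used in either direction. The crossing rule requires $\kk\ne\pl$, and the twist rule requires $\kk=\bal$.}
\label{fig:rules}
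\end{figure}

Shulman arranges for each judgment to have a unique derivation, so that its meaning is automatically well defined. Our judgments have many derivations. We will prove instead that they all denote the same morphism, and that derivability can be checked without finding one. We now describe the check.

The \textbf{node set} of a tuple $\vec M$ is the least set $V$ of nodes with the following property: if an output of $v$ is the head of a component of $\vec M$, or of an argument of a member of $V$, then $v\in V$. This set is finite. The \textbf{wires of $\vec M$} are the variables of $\Gamma$ and all the outputs of members of $V$. The \textbf{slots} of $\vec M$ are its components and the arguments of members of $V$, counted by position. We call $\vec M$ \textbf{linear} if each of its wires is the head of exactly one slot.

A \textbf{thread} of a linear tuple is a sequence $\tau=(w_0,\dots,w_r)$ of its wires that runs from an input to an output. That is, $w_0$ is a variable, $w_r$ heads a component, and each $w_i$ with $i<r$ heads an argument of the node having $w_{i+1}$ as an output. The set of threads depends only on $V$. Every component is the end of some thread, since every node has an argument. Let $\chi_\tau:G_\Gamma\to\mathbb Z$ send the letters on $\tau$ to $1$ and all other letters to $0$. The \textbf{twist} of $\tau$ is $\sum_i\chi_\tau(g_i)$, where $g_i$ is the decoration of the slot headed by $w_i$.

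\begin{defn}\label{def:valid}
A tuple $\vec M$ of terms in context $\Gamma$ is \textbf{$\kk$-valid} if it is linear, it satisfies
\begin{equation}\label{eq:conserve}
 |M_1|\cdots|M_n|=|x_1|\cdots|x_m|,
\end{equation}
and in addition:
\begin{itemize}
\item if $\kk=\br$, every thread has twist $0$;
\item if $\kk=\pl$, every slot has decoration $1$.
\end{itemize}
\end{defn}

In the symmetric flavor, \eqref{eq:conserve} is vacuous and validity is just linearity. In the other flavors, twists are computed with the following observation.

\begin{lem}\label{lem:thread}
Let $\kk\neq\sym$, let $\tau$ be a thread of a linear tuple, and let $w$ be a wire of that tuple. Then $\chi_\tau(|w|)$ is $1$ if $w$ lies on $\tau$, and $0$ otherwise.
\end{lem}
\begin{proof}
For letters this is the definition. For the last output of $v=f(\vec N)$ we have
\[ \chi_\tau(|v\s q|)=\sum_i\chi_\tau(|N_i|)-\sum_{j<q}\chi_\tau(v\s j), \]
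and $\chi_\tau(|N_i|)$ depends only on the head of $N_i$. Stages increase strictly along $\tau$. Hence, by linearity, $\tau$ contains either exactly one argument head and exactly one output of $v$, or none of either. The claim follows by induction on the stage.
\end{proof}

\section{Constructing free probs from type theory}\label{sec:initial}

We will show that the node set of $\sem D$ determines $D$ up to a final $\kk$-braid, and that the components of $\sem D$ determine that braid.

Call $v\in V$ \textbf{terminal} in $V$ if no output of $v$ occurs in an argument of a member of $V$, either as its head or as a letter of its decoration. A node of maximal stage is always terminal. Let $G_V\le G_\Gamma$ be the free factor generated by the letters among the variables and the outputs of members of $V$. A \textbf{block} of a tuple is a nonempty run of consecutive components.

\begin{prop}\label{prop:sound}
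Let $D$ be a composite of steps in $\F^\kk\cG$, and let $V$ be the node set of $\sem D$.
\begin{enumerate}
\item $\sem D$ is $\kk$-valid, and the decorations of all its slots lie in $G_V$.
\item If $\kk\ne\sym$, the degrees of the components of $\sem D$ form part of a basis of $G_V$.
\item A further crossing or twist does not change the node set. A further generator adds exactly one node, which is terminal in the enlarged set.
\end{enumerate}
\end{prop}
\begin{proof}
Equation \eqref{eq:conserve} holds because $D_{T_\Gamma}$ preserves degrees. For the rest we induct on the number of steps, the identity being clear. Note that (1) implies, by induction on stages, that all slots have degree in $G_V$.

A crossing or twist permutes the heads of the components and multiplies one decoration by the degree of a component or its inverse. So it preserves the node set, linearity, and the condition on decorations. A twist leaves the degrees unchanged. A crossing reorders them and conjugates one by another, which preserves (2). In a crossing, the multiplier comes from a \emph{different} component. A thread contains the head of only one component, so by Lemma~\ref{lem:thread} a crossing changes no twists.

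Now apply a generator $f$ with $q$ outputs to a block $N_1,\dots,N_p$. Let $h_i$ be the decoration of $N_i$, and put $g=h_1$ and $v=f(g^{-1}\cdot\vec N)$. Then $v\notin V$, since otherwise the head of $N_1$ would head two slots. The step replaces the components $N_i$ by the arguments $g^{-1}\cdot N_i$ of $v$, and adds the components $g\cdot v\s j$. So the new tuple is linear with node set $V\cup\{v\}$, and all decorations of its slots still lie in $G_V$. In particular, $v$ is terminal. Trivial decorations remain trivial. Each new thread is an old thread, possibly extended by an output of $v$, and its twist is unchanged because $\chi(g^{-1}h_i)+\chi(g)=\chi(h_i)$.

For (2), start from a basis of $G_V$ containing the old degrees, and replace $|N_p|$ by $c=|N_1|\cdots|N_p|$. Since $g\in G_V$, adjoining $t_j=gv\s jg^{-1}$ for $j<q$ gives a basis of $G_{V\cup\{v\}}$. Finally replace $c$ by $(t_1\cdots t_{q-1})^{-1}c=|g\cdot v\s q|$. The resulting basis contains all the new degrees.
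\end{proof}

Next we run Artin's cancellation argument in a free group that may have more generators than there are strands.

\begin{lem}\label{lem:artin}
Let $G$ be a free group and $Y$ a crossed $G$-set on which $G$ acts freely. Suppose the degrees $c_i$ of $C_1,\dots,C_n\in Y$ form part of a basis of $G$.
\begin{enumerate}
\item Let $C_i'=g_i\cdot C_{\pi i}$ for some $g_i\in G$ and some permutation $\pi$, and suppose $|\vec C'|=|\vec C|$. Then some framed braid carries $\vec C$ to $\vec C'$. If all $g_i=1$, then $\vec C'=\vec C$.
\item Only the trivial framed braid fixes $\vec C$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $b_i=c_{\pi i}$, and write $|C'_i|=a_ib_ia_i^{-1}$ as a reduced word in the given basis. We induct on the total length of the $a_i$. If $u_i$ is the reduced form of $a_i^{-1}a_{i+1}$, then
\[ c_1\cdots c_n=a_1\,b_1\,u_1\,b_2\cdots u_{n-1}\,b_n\,a_n^{-1}. \]
Suppose the right-hand word is reduced, as it is when all $g_i=1$. Comparing lengths shows that all $a_i$ are empty, and then $\pi$ is the identity. So $g_i$ commutes with $c_i$ and is therefore a power of $c_i$. Twists then carry $\vec C$ to $\vec C'$.

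Otherwise some $u_i$ begins with $b_i^{-1}$ or ends with $b_{i+1}^{-1}$. Consider the first case. As $a_i$ does not end in $b_i$, all of $a_i^{-1}$ must have cancelled in forming $u_i$. Thus $a_{i+1}=a_ib_i^{-1}d$ as a reduced word, for some $d$. A crossing replaces $C'_{i+1}$ by $C'_i\tri C'_{i+1}$, whose degree is the conjugate of $b_{i+1}$ by the shorter word $a_id$. In the second case we similarly have $a_i=a_{i+1}b_{i+1}d$ as a reduced word. An inverse crossing then replaces $C_i'$ by an element whose degree is the conjugate of $b_i$ by the shorter word $a_{i+1}d$. Crossings preserve the hypotheses on $\vec C'$, so the induction applies.

(2) By Theorem~\ref{thm:artin}, a framed braid fixing $\vec C$ has trivial underlying braid. It therefore acts by $C_i\mapsto c_i^{k_i}\cdot C_i$, where the $k_i$ are its framings. Since the action of $G$ is free, all $k_i=0$.
\end{proof}

\begin{prop}\label{prop:compare}
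Let $\vec M$ be a $\kk$-valid tuple with the same context and node set as $\sem D$. Then $\vec M=\sem{\beta\circ D}$ for a unique $\kk$-braid $\beta$. If $\sem D$ has a block $\vec N$ and $\vec M$ has a block $g\cdot\vec N$, then $\beta$ is a cable in which one strand carries the first block to the second.
\end{prop}
\begin{proof}
By linearity, the heads of the components of either tuple are precisely the wires that head no argument, each occurring once. So each component of $\vec M$ is a translate of exactly one component of $\sem D$. For $\kk=\sym$ this proves everything, so assume $\kk\neq\sym$.

If a block is given, regard it as a single element of a tensor product of crossed sets. The degrees of the entries of $\sem D$ remain part of a basis when those in the block are replaced by their product. By Proposition~\ref{prop:sound}(2) and \eqref{eq:conserve}, Lemma~\ref{lem:artin}(1) applies. It gives a framed braid carrying $\sem D$ to $\vec M$ and treating the block as one strand. This is the required $\beta$ when $\kk=\bal$. When $\kk=\pl$, all the translating elements are trivial, so the two tuples are equal.

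When $\kk=\br$, let $k_i$ be the framing of the $i$th strand, and choose a thread ending in the $i$th entry of $\sem D$. By Lemma~\ref{lem:thread}, a crossing of entries preserves the twist of this thread, as does a twist of any other strand. A twist of the $i$th strand increases it by $1$. The thread has twist $0$ in both tuples, so $k_i=0$. Hence $\beta$ is an ordinary braid.

Uniqueness is Lemma~\ref{lem:artin}(2), applied without grouping any components.
\end{proof}

We also need a way to remove a node from a valid tuple that is not yet known to be derivable. Let $v=f(\vec N)$ have $q$ outputs and be terminal in the node set $V$ of a linear tuple $\vec M$. Every output of $v$ then heads a component. Let $\rho$ be the endomorphism of $G_\Gamma$ that kills $v\s1,\dots,v\s{q-1}$ and fixes all other letters. Define a tuple $\partial_v\vec M$ as follows:
\begin{itemize}
\item delete the components headed by $v\s j$ with $j<q$;
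\item replace the component $g\cdot v\s q$ by the block $\rho(g)\cdot\vec N$;
\item replace every other component $h\cdot w$ by $\rho(h)\cdot w$.
\end{itemize}

\begin{lem}\label{lem:peel}
If $\vec M$ is $\kk$-valid, then $\partial_v\vec M$ is $\kk$-valid with node set $V\setminus\{v\}$.
\end{lem}
\begin{proof}
We have discarded the slots headed by outputs of $v$, and turned the arguments of $v$ into components with the same heads. This gives the claim about the node set, and linearity. Trivial decorations remain trivial.

Since $v$ is terminal, induction on stages shows that $\rho$ fixes $|w|$ for every wire $w$ of $\vec M$ that is not an output of $v$. It therefore also fixes each $|N_i|$. Moreover $\rho(|v\s j|)=1$ for $j<q$, and $\rho(|v\s q|)=|\vec N|$. Thus $|\partial_v\vec M|=\rho(|\vec M|)$, and \eqref{eq:conserve} is preserved.

Finally, a thread of $\partial_v\vec M$ either is a thread of $\vec M$ or becomes one when we append $v\s q$. In both cases the two threads contain the same letters, none of which is killed by $\rho$. So they define the same $\chi$, and $\chi\rho=\chi$. Their twists agree: in the second case, if $h_i$ is the decoration of $N_i$, we use $\chi(\rho(g)h_i)=\chi(h_i)+\chi(g)$.
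\end{proof}

\begin{thm}\label{thm:positive}
Let $\cG$ be a positive signature and $\kk\in\{\pl,\br,\bal,\sym\}$. Then $D\mapsto\sem D$ is a bijection from $\F^\kk\cG(\Gamma,\Delta)$ to the set of $\kk$-valid tuples of type $\Delta$ in context $\Gamma$. Thus the $\kk$-valid tuples, under substitution and juxtaposition and with no equality rules, form the free strict monoidal category of flavor $\kk$ on $\cG$.
\end{thm}
\begin{proof}
The map takes values in valid tuples by Proposition~\ref{prop:sound}. The last assertion will follow from the first by \eqref{eq:functor}.

\emph{Surjectivity.} Let $\vec M$ be valid with node set $V$. We induct on the size of $V$. By Proposition~\ref{prop:compare}, it suffices to find some $D$ such that $\sem D$ has node set $V$. If $V$ is empty, take the identity. Otherwise choose a terminal node $v=f(\vec N)$. By Lemma~\ref{lem:peel} and induction, $\partial_v\vec M=\sem{D'}$ for some $D'$. This tuple has a block $\rho(g)\cdot\vec N$. By \eqref{eq:apply}, applying $f$ to that block adds exactly the node $v$.

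\emph{Injectivity.} We prove the following by induction on the size of $V$.
\begin{quote}
If $D$ and $E$ have domain $\Gamma$, and $\sem D$ and $\sem E$ both have node set $V$, then $E=\beta\circ D$ for some $\kk$-braid $\beta$.
\end{quote}
For each $V$, this implies injectivity on morphisms with node set $V$. Indeed, if $\sem D=\sem E$, then $\beta$ is the identity by the uniqueness in Proposition~\ref{prop:compare}.

If $V$ is empty, $D$ and $E$ are $\kk$-braids by Proposition~\ref{prop:sound}(3), and we are done. Otherwise write
\[ D=\beta_1\circ(1\otimes f\otimes1)\circ D_1,\qquad E=\beta_2\circ(1\otimes f'\otimes1)\circ E_1, \]
where $\beta_1$ and $\beta_2$ are $\kk$-braids. Let $u$ and $v$ be the nodes added by the displayed occurrences of $f$ and $f'$. Both are terminal in $V$.

Suppose first that $u=v=f(\vec N)$, where $f:\vec A\to\vec B$. Then $\sem{D_1}$ and $\sem{E_1}$ both have node set $V\setminus\{v\}$, and in each of them $f$ is applied to a block that is a translate of $\vec N$. Proposition~\ref{prop:compare} gives a cable $\gamma[\vec A]$, carrying one block to the other, with $\sem{\gamma[\vec A]\circ D_1}=\sem{E_1}$. By injectivity for the smaller node set, $\gamma[\vec A]\circ D_1=E_1$. Naturality of cables now gives
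\[ E=\beta_2\circ\gamma[\vec B]\circ(1\otimes f\otimes1)\circ D_1=\beta_2\circ\gamma[\vec B]\circ\beta_1^{-1}\circ D. \]

Now suppose $u\ne v$. The node $u$ is terminal in $V\setminus\{v\}$, so $\partial_u\partial_v\sem D$ is a valid tuple with node set $V\setminus\{u,v\}$. No output of $u$ occurs in an argument of $v$. Hence $\partial_u$ keeps the block created by $\partial_v$ consecutive, and keeps it a translate of the argument list of $v$. So this tuple has two disjoint blocks, which are translates of the argument lists of $u$ and of $v$. By surjectivity it equals $\sem{C_0}$ for some $C_0$. Let $C$ be $C_0$ followed by $f$ and $f'$ on the two blocks. Then $\sem C$ has node set $V$. By the interchange law, $C$ can be written with either $u$ or $v$ added last. The first case therefore applies to the pair $D,C$ and to the pair $C,E$, which completes the induction.
\end{proof}

\section{Deciding equality}\label{sec:decide}

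A decoration can be exponentially longer than the composite it comes from. As in Schleimer's work on automorphisms of free groups \cite{Sch}, we therefore store group elements as \emph{straight-line programs}. These are lists of instructions, each naming a generator, the identity, or the product or inverse of earlier entries. Lohrey's theorem (\cite{Loh}; see \cite[Theorem 3.5]{Sch}) says that one can decide in polynomial time whether such a program evaluates to $1$ in a finitely generated free group. The rank may be part of the input, since $t_i\mapsto a^iba^{-i}$ embeds every such group in the free group on $a,b$.

\begin{cor}\label{cor:ptime}
There is a polynomial-time algorithm that, given a finite positive signature $\cG$ and two parallel composites of steps, decides whether they are equal in $\F^\br\cG$. The same holds for $\F^\bal\cG$.
\end{cor}
\begin{proof}
We compute the two tuples step by step, using a common table of nodes and a common straight-line program. A term is stored as a pointer to its head and a pointer to an instruction for its decoration. We also store an instruction for the degree of each wire.

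A crossing or twist adds a bounded number of instructions. For a generator, we normalize the arguments as in \eqref{eq:apply} and compare them with those of each node already in the table, using Lohrey's theorem on the decorations. If the node is already present, we reuse it. Otherwise we enter it, with fresh letters. This adds a number of instructions linear in the number of inputs and outputs of the generator. So the program has polynomial size, and we make polynomially many comparisons.

At the end we compare the two tuples in the same way. By Theorem~\ref{thm:positive}, they agree exactly when the morphisms do.
\end{proof}

The term model can also be cut down to a finite one. This gives an analogue of the completeness of finite-dimensional vector spaces for traced symmetric monoidal categories \cite{HHP}.

\begin{cor}\label{cor:finite}
Let $\cG$ be positive and $\kk\in\{\pl,\br,\bal\}$. Distinct parallel morphisms of $\F^\kk\cG$ are separated by an interpretation of $\cG$ in finite crossed $K$-sets for some finite group $K$. Hence they are separated in finite-dimensional modules over the Drinfeld double of $K$. In particular, the canonical functor from $\F^\kk\cG$ to the free ribbon category on $\cG$ is faithful.
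\end{cor}
\begin{proof}
Let $D\neq E$, and let $U$ be the union of the node sets of $\sem D$ and $\sem E$. The decorations of the slots of these tuples form a finite subset of $G_U$. Free groups are residually finite, so some finite quotient $G_U\to K$, written $g\mapsto\hat g$, is injective on this subset.

Let $W_A$ be the set of wires of type $A$ among the variables and the outputs of members of $U$. Put $X_A=K\times(W_A\sqcup K)$, with $K$ acting on the first factor. Give $(1,w)$ degree $\widehat{|w|}$ for $w\in W_A$, give $(1,c)$ degree $c$ for $c\in K$, and extend by conjugation. For a term $N=g\cdot w$ with $g\in G_U$ and $w\in W_A$, write $\hat N=(\hat g,w)$.

Let $f:\vec A\to\vec B$ be a generator. The action on $X_{\vec A}$ is free, so it suffices to define $f$, preserving degrees, on one tuple in each orbit. We use the tuples whose first entry has the form $(1,-)$. Distinct nodes $v=f(\vec N)$ in $U$ give distinct such tuples $(\hat N_i)_i$, and we send these to $((1,v\s j))_j$. We send every other such tuple $\vec y$ to $((1,1),\dots,(1,1),(1,|\vec y|))$.

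Each step of $D$ and of $E$ commutes with $N\mapsto\hat N$ on the tuple to which it is applied. So $D_X$ and $E_X$ send $(\hat x_i)_i$ to the images of $\sem D$ and $\sem E$. These images are distinct by Theorem~\ref{thm:positive} and the choice of $K$.

Finally, $X\mapsto\mathbb C[X]$ is a faithful balanced monoidal functor from finite crossed $K$-sets to finite-dimensional modules over the Drinfeld double of $K$, and these modules form a ribbon category.
\end{proof}

\section{Labels and scalars}\label{sec:scalars}

Now let $\cG$ be an arbitrary signature, and let $\kk\in\{\br,\bal,\sym\}$. Shulman attaches labels to generators without inputs, and collects the generators without outputs into a list of scalars. We obtain both devices by giving these generators an extra wire. The construction resembles the adjunction of monoidal indeterminates in \cite{HT}.

Let $\cG^+$ be the positive signature obtained by adding two \textbf{ghost} types $\sL$ and $\sS$, replacing every empty domain by $(\sL)$, and replacing every empty codomain by $(\sS)$. Write $f^+$ for the generator corresponding to $f$. For lists $\Gamma,\Delta$ of types of $\cG$, we call the judgment
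\[ a_1,\dots,a_k;\ \Gamma\vdash(\vec M\mid Z_1,\dots,Z_l):\Delta \]
\textbf{valid} if $(\vec M,\vec Z)$ is a $\kk$-valid tuple for $\cG^+$, of type $(\Delta,\sS^l)$, in the context $(\vec a:\sL^k,\Gamma)$. The $a_i$ are its \textbf{labels} and the $Z_j$ are its \textbf{scalars}. The composite of $\vec a;\Gamma\vdash(\vec M\mid\vec Y):\Delta$ with $\vec b;\Delta\vdash(\vec N\mid\vec Z):\Phi$ is
\begin{equation}\label{eq:compose}
 \vec b,\vec a;\ \Gamma\vdash\bigl(\vec N[\vec M/\Delta]\bigm|\vec Z[\vec M/\Delta],\vec Y\bigr):\Phi.
\end{equation}

Equality is the least equivalence relation on $\kk$-valid $\cG^+$-tuples that is preserved by substitution on both sides and by juxtaposition, and that contains the following. Here $\mathsf K$ is either ghost type and $A$ is any type of $\cG^+$.
\begin{align}
 u:\mathsf K,\ x:A&\vdash(u\tri x,\ u)=(x,\ |x|^{-1}\cdot u):(A,\mathsf K)\label{eq:g1}\\
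 u:\mathsf K,\ u':\mathsf K&\vdash(u\tri u',\ u)=(u,u'):(\mathsf K,\mathsf K)\label{eq:g2}\\
 u:\mathsf K&\vdash u\tri u=u:\mathsf K\qquad(\text{only if }\kk=\bal)\label{eq:g3}
\end{align}
By Theorem~\ref{thm:positive}, the equivalence classes are the morphisms of the quotient $\cD$ of $\F^\kk\cG^+$ by the relations $\sigma_{\mathsf K,A}=\sigma_{A,\mathsf K}^{-1}$, $\sigma_{\mathsf K,\mathsf K}=1$, and (if $\kk=\bal$) $\theta_{\mathsf K}=1$.

\begin{lem}\label{lem:ghost}
If two parallel $\kk$-braids become the same when their ghost strands are deleted, then they are equal in $\cD$.
\end{lem}
\begin{proof}
Their permutations differ by a permutation of ghosts of equal type. A transposition of two such ghosts is induced by a braid $\delta^{-1}(1\otimes\sigma_{\mathsf K,\mathsf K}\otimes1)\delta$, where $\delta$ brings them together. This braid becomes trivial when ghosts are deleted, and it is the identity in $\cD$ by \eqref{eq:g2}. After composing with such braids, we may assume the two permutations agree. For $\kk=\sym$ we are done.

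Otherwise, \eqref{eq:g3} removes any framings from ghost strands, and \eqref{eq:g1} lets us change any crossing that involves a ghost. So in both braids we may put each ghost strand in its own layer behind the ordinary strands, ordering the layers by starting position. A braid layered in this way is determined by its permutation and its ordinary strands.
\end{proof}

\begin{thm}\label{thm:general}
For every signature $\cG$ and every $\kk\in\{\br,\bal,\sym\}$, the valid judgments modulo equality, with composition \eqref{eq:compose}, form the free strict monoidal category $\F^\kk\cG$ of flavor $\kk$.
\end{thm}
\begin{proof}
The judgments modulo equality form a category $\cT$ with
\[ \cT(\Gamma,\Delta)=\coprod_{k,l}\cD(\sL^k\Gamma,\Delta\sS^l), \]
in which \eqref{eq:compose} is the composite $q\bullet p=(q\otimes1)(1\otimes p)$.

Call a $\kk$-braid \emph{silent} if deleting its ghost strands leaves an identity. By Lemma~\ref{lem:ghost}, two lists with the same sublist of ordinary types and the same numbers of each ghost are joined by a unique silent morphism of $\cD$. We denote all such morphisms by $\kappa$, and write $p\simeq p'$ if $p'=\kappa p\kappa$. This equivalence relation is preserved by $\otimes$. Since a silent endomorphism is an identity, it is also preserved by composition whenever both composites exist, and parallel morphisms related by $\simeq$ are equal. Naturality of $\sigma$ gives $1_U\otimes p\simeq p\otimes1_U$ for every list $U$ of ghosts.

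Define the tensor product in $\cT$ by $p\boxtimes p'=\kappa(p\otimes p')\kappa$, moving labels to the left and scalars to the right. To check an equation between parallel morphisms, it suffices to check it up to $\simeq$. So $\boxtimes$ is associative and unital. The two sides of the interchange law, $(q\boxtimes q')\bullet(p\boxtimes p')$ and $(q\bullet p)\boxtimes(q'\bullet p')$, are both related by $\simeq$ to $(q\otimes q'\otimes1)\,\kappa\,(1\otimes p\otimes p')$, so they are equal.

Give $\cT$ the braiding and twist of $\cD$ on lists of ordinary types. For $p:\sL^k\Gamma\to\Delta\sS^l$ and $p':\sL^{k'}\Gamma'\to\Delta'\sS^{l'}$, Lemma~\ref{lem:ghost} and naturality in $\cD$ give
\[ \sigma\bullet(p\boxtimes p')\simeq\sigma_{\Delta\sS^l,\Delta'\sS^{l'}}(p\otimes p')
 =(p'\otimes p)\,\sigma_{\sL^k\Gamma,\sL^{k'}\Gamma'}\simeq(p'\boxtimes p)\bullet\sigma. \]
Naturality of $\theta$ follows in the same way. The remaining axioms involve no ghosts and are inherited from $\cD$. So $\cT$ has flavor $\kk$, and $f\mapsto f^+$ induces a strict functor $J:\F^\kk\cG\to\cT$.

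Sending both ghosts to the empty list, and $f^+$ to $f$, defines a strict functor $R:\cD\to\F^\kk\cG$. It takes silent morphisms to identities, and so induces a strict functor $R:\cT\to\F^\kk\cG$. By freeness, $RJ$ is the identity.

To show that $JR$ is the identity, we claim that every morphism $p$ of $\cD$ satisfies $p\simeq1_U\otimes JRp$ for some list $U$ of ghosts. For an identity, crossing, or twist this is Lemma~\ref{lem:ghost}. For a generator step it follows by moving the ghosts beside the generator to the left. For a composite $qp$, suppose $p\simeq1_U\otimes P$ and $q\simeq1_{U'}\otimes Q$, where $P=JRp$ has $l$ scalars and $Q=JRq$ has $k$ labels. Counting ghosts in the middle object shows that, up to order, $U=U''\sL^k$ and $U'=U''\sS^l$ for some $U''$. Therefore $qp\simeq1_{U''}\otimes(Q\bullet P)$, which proves the claim.

If $p$ belongs to $\cT$, its domain contains no $\sS$ and its codomain contains no $\sL$. So $U$ is empty, and $p=JRp$.
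\end{proof}

\begin{rmk}
For $\kk=\sym$, equation \eqref{eq:g1} is trivial. Every term of type $\sL$ is a label, and no generator consumes a term of type $\sS$. So \eqref{eq:g2} generates exactly the renamings of labels and the permutations of scalars. Write $f^a$ for $f^+(a)$, and drop the label from generators $()\to()$. We then obtain the terms and the equality rule of \cite{Shu}, and Theorem~\ref{thm:general} becomes the initiality theorem proved there.
\end{rmk}

\section{Presentations and examples}\label{sec:examples}

Axioms can be added as in \cite{Shu}. An axiom is a pair of valid judgments with the same $\Gamma$ and $\Delta$; their numbers of labels and scalars may differ. We close the axioms under equivalence, composition, and tensor product. By Theorem~\ref{thm:general}, the resulting quotient is the category presented by $\cG$ and these axioms. Calculations in it therefore hold in every category of flavor $\kk$ containing a model of the axioms. We illustrate this with two results of Majid \cite{Maj}, omitting the superscript $+$.

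\subsection{Braided tensor products}

Let $A$ and $B$ be semigroups in a braided category. Define a product on $(A,B)$ by
\[ (a,b)(a',b')=(a\,(b\tri a'),\ b\,b'). \]
Put $u=b\tri a'$ and $w=b\tri(b'\tri a'')$. The term $(b\,b')\tri a''$ is identical to $w$, and $b\tri(a'\,(b'\tri a''))$ is identical to $u\,w$. So the two ways of multiplying three pairs are
\[ ((a\,u)\,w,\ (b\,b')\,b'')\qquad\text{and}\qquad(a\,(u\,w),\ b\,(b'\,b'')). \]
They are equal by substituting the valid tuple $(a,u,w,b,b',b'')$ into the two associativity axioms. No step of the proof concerns the braiding.

\subsection{Antipodes}

Let $H$ be a Hopf monoid in a braided category, with comultiplication $(x\s1,x\s2)$, unit $e(a)$, counit $\ep(x)$, and antipode $\overline x$. The comultiplication of $(H,H)$ is
\[ x,y\vdash(x\s1,\ x\s2\tri y\s1,\ x\s2,\ y\s2). \]
Its axioms include
\begin{gather*}
 ((xy)\s1,(xy)\s2)=(x\s1\,(x\s2\tri y\s1),\ x\s2\,y\s2),\qquad
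 (\,\mid\ep(xy))=(\,\mid\ep(x),\ep(y)),\\
 x\s1\,\overline{x\s2}=(e(a)\mid\ep(x))=\overline{x\s1}\,x\s2.
\end{gather*}
We show that
\[ \overline{xy}=\overline{x\tri y}\ \,\overline x. \]
Work in the convolution monoid of morphisms $(H,H)\to H$, whose unit is $(e(a)\mid\ep(x),\ep(y))$. The displayed axioms show at once that $\overline{xy}$ is a left inverse of $xy$. So it suffices to show that $\overline{x\tri y}\ \overline x$ is a right inverse.

Put $z=x\s2\tri y$. Then $(x\s1,z,x\s2)$ is valid, and $x\s2\tri y\s j$ is identical to $z\s j$. The convolution product in question is therefore
\begin{align*}
 x\s1\,z\s1\,\overline{z\s2}\ \overline{x\s2}
 &=\bigl(x\s1\,\overline{x\s2}\bigm| |x\s2|^{-1}\cdot\ep(z)\bigr)
   &&\text{(antipode and unit axioms)}\\
 &=\bigl(x\s1\,\overline{x\s2}\bigm|\ep(y)\bigr)
   &&\text{(identical terms)}\\
 &=(e(a)\mid\ep(x),\ep(y))
   &&\text{(antipode axiom).}
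\end{align*}
The decoration in the first line records the scalar passing under $x\s2$ on its way to the right. Erasing all decorations gives the familiar proof for an ordinary Hopf algebra.

\end{document}
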